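\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\f}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\bx}{\mathbf x}
\newcommand{\ov}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Curved Hankel integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth nondegenerate map $\Phi$ from a domain in $\R^n\times\R^n$ to $\R^k$, we consider the integral operators with kernels $\f(\Phi(x,y))$. We determine when they are locally complemented in the Schatten--von Neumann class $\bS_p$, $p\ne2$. The criterion is the vanishing of a curvature, and it does not depend on $p$. For $k=n$ it says that $\Phi$ is the multiplication of a Lie group, up to changes of variables. For $k=1$ it says that a function of $\Phi$ has singular mixed Hessian, as Riemannian distances do. In particular, in the plane only the distorted Hankel kernels $\f(A(x)+B(y))$ qualify. For planar maps with nonzero curvature, the averaging projection at frequency $\la$ has norm of order $(\log\la)^{|1/2-1/p|}$ if $4/3\le p\le4$, and it grows like a power of $\la$ otherwise.
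\end{abstract}

\section{\bf Introduction}

The subject of this paper is integral operators whose kernels are constant on the level sets of a smooth map.

The model is the Hankel operator with kernel $\f(x+y)$ on $L^2(\R_+)$. Peller described the Hankel operators of class $\bS_p$ in terms of Besov spaces. He also showed that averaging a kernel along the lines $x+y=c$ is a bounded projection on $\bS_p$, $1<p<\infty$; see \cite{P1} and \cite{P2}, Ch.~6. Aleksandrov and Peller \cite{AP} replaced the lines by the curves $x^\alpha+y^\beta=c$, and found that the averaging projection is bounded precisely when $\max\{\alpha,\beta\}|p-2|<p$. Their proof straightens the curves by changing the variables $x$ and $y$ separately. Most families of curves cannot be straightened in this way, and one may ask which families admit a bounded projection at all. We answer this question for nondegenerate families in every dimension.

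Let $\Omega$ be open in $\R^n\times\R^n$, and let $\Phi:\Omega\to\R^k$, $1\le k\le n$, be a $C^\infty$ map with connected level sets. We assume throughout that $\Phi$ is {\it nondegenerate}, i.e., that the matrix
$$
M(x,y,\z)=\begin{pmatrix}(\z\cdot\Phi)_{xy}&\Phi_x^t\\ \Phi_y&0\end{pmatrix}
$$
is invertible for $\z\in\R^k\setminus\{0\}$. For $k=n$ this means that $\Phi_x$ and $\Phi_y$ are invertible. For $k=1$ it is the usual condition of nonvanishing rotational curvature. Let $\G(x,y,\z)$ be the lower right $k\times k$ block of $M^{-1}$. We call $\Phi$ {\it flat} if, for each $\z$, the matrix $\G$ is constant on the level sets of $\Phi$.

For $a\in C_c^\infty(\Omega)$ and a distribution $\f$ on $\R^k$, the {\it curved Hankel operator} $\fG^a_\f$ is given by
$$
(\fG^a_\f f)(x)=\int a(x,y)\f\big(\Phi(x,y)\big)f(y)\,dy.
$$
The cutoff $a$ removes boundary effects. Our main result, Theorem \ref{main}, says the following.

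\medskip
{\it Let $1\le p\le\infty$, $p\ne2$. The curved Hankel operators are locally complemented in $\bS_p$ if and only if $\Phi$ is flat. In that case the localized averaging projections are bounded on every $\bS_p$, $1\le p\le\infty$.}
\medskip

In \S2 we fix notation and state the known results that we use (Theorems A--C).

In \S3 we identify the flat maps. For $k=n$ they are the local Lie group laws. For $k=1$ they are the maps such that $\det(F\circ\Phi)_{xy}=0$ for some $F$ with $F'>0$. For $n=k=1$ they are the maps that locally have the level curves of a sum $A(x)+B(y)$.

In \S4 we use a Besicovitch set to construct symbols whose operators have very different singular values near two points of one level set.

In \S5 we prove the main result and two global consequences. First, the operators with kernels $\f(xy)$ on a compact connected smooth quasigroup are complemented in $\bS_p$, $p\ne2$, if and only if the quasigroup is isotopic to a Lie group. Second, the families of \cite{AP} are the only dilation invariant families of curves in $\R_+^2$, enclosing finite areas, with a bounded averaging projection. For instance, averaging along the curves $x^2+cxy+y^2=\mathrm{const}$, $c\ge0$, is unbounded for all $p\ne2$ unless $c=0$ or $c=2$.

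In \S6 we find the rate at which boundedness fails in the plane. The critical exponents are $4/3$ and $4$.

The closest earlier result in spirit is the theorem of Parcet, de la Salle and Tablate \cite{PST}. They characterized the smooth idempotent Schur multipliers of $\bS_p$ by a zero curvature condition, building on Fefferman's work on the ball multiplier \cite{F}. The use of Besicovitch sets comes from these papers. Their condition concerns a single hypersurface and is vacuous for $n=1$, whereas ours concerns the whole family of level sets. Averaging projections have also been studied for the kernels $\f(\max\{x,y\})$ in \cite{AJPR} and for multiplicative Hankel matrices in \cite{BM}. For $n=k=1$ our curvature is the Blaschke curvature of a three-web. Christ \cite{Ch} proved smoothing inequalities for the forms $\iint f(x)g(y)\f(\Phi(x,y))$ when it does not vanish, and it also governs expansion problems of Elekes--R\'onyai type \cite{RZ}. To our knowledge, the results of \S5 and \S6 are new even for $n=k=1$.

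\section{\bf Preliminaries}

{\bf Schatten--von Neumann classes.} We write $\|\cdot\|_p$ for the norm of $\bS_p$, and $\bS_\infty$ is the space of all bounded operators. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function. Operators are identified with their kernels, and $\langle T,R\rangle=\operatorname{trace}TR^*$. We use H\"older's inequality, duality and complex interpolation in the scale $\bS_p$. Multiplication of kernels by a $C_c^\infty$ function is bounded on each $\bS_p$, as one sees from its Fourier series. We put
$$
\nu=|1/2-1/p|,\qquad 1/p+1/p'=1,\qquad \langle t\rangle=1+|t|.
$$
The exponent $N$ in an estimate may be taken arbitrarily large.

\medskip
{\bf Averaging operators.} For $b\in C_c^\infty(\Omega)$ and a bounded operator $T$, define a distribution $\A_bT$ on $\R^k$ by $\langle\A_bT,\psi\rangle=\langle T,\fG^b_\psi\rangle$. Thus $\A_b$ integrates $\bar bT$ over the level sets. Put
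$$
\Q_{a,b}T=\fG^a_{\A_bT}.
$$
The adjoint of $\Q_{a,b}$ is $\Q_{b,a}$. Since $\Phi$ is a submersion, the image of the measure $a\bar b\,dx\,dy$ under $\Phi$ has a density $m_{a,b}\in C_c^\infty(\R^k)$, and
\begin{equation}\label{dens}
\A_b\fG^a_\f=m_{a,b}\f,\qquad \|\fG^a_\f\|_2^2=\int m_{a,a}|\f|^2 .
\end{equation}
The orthogonal projection of $\bS_2$ onto the operators $\fG^a_\f$ sends $T$ to the operator with symbol $\A_aT/m_{a,a}$. Multiplying this symbol by a cutoff supported where $m_{a,a}>0$ gives an operator $\Q_{a,b}$. We therefore regard the $\Q_{a,b}$ as localized averaging projections.

If $a(s)\ne0$, there is a function $b$, supported in any given neighborhood of $s$, such that
\begin{equation}\label{norm}
m_{a,b}=m_{b,a}=1\quad\text{near }\Phi(s).
\end{equation}
Indeed, multiply $a$ by a nonnegative bump function at $s$ and by a suitable function of $\Phi$.

Let $\fH^a_p$ be the space of operators $\fG^a_\f$ that belong to $\bS_p$. We say that $\fH^a_p$ is {\it complemented near} $z\in\R^k$ if there is a bounded linear operator $P:\bS_p\to\fH^a_p$ that fixes $\fG^a_\f$ for all smooth $\f$ supported in some neighborhood of $z$. If $\fH_p^a$ is complemented, it is complemented near every point.

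\medskip
{\bf Theorem C} (\cite{AP}, \S5){\bf.} {\it Let $1<p<\infty$ and $\alpha,\beta>0$. The orthogonal projection of $L^2(\R_+^2)$ onto the kernels $\f(x^\alpha+y^\beta)$ is bounded on $\bS_p$ if and only if $\max\{\alpha,\beta\}|p-2|<p$.}

\medskip
{\bf Oscillatory integrals.} Let $0<h\le1$. An {\it amplitude} is a function, possibly depending on $h$, that has support in a fixed compact set and stays bounded in $C^\infty$. A function is {\it negligible} if each of its Schwartz seminorms is $O(h^N)$ for all $N$.

\medskip
{\bf Theorem A.} {\it Let $\Lambda(x,y,\theta)$ be a smooth real function, where $x,y\in\R^d$ and $\theta\in\R^j$, $j\ge0$. Suppose that the Jacobian of $(\Lambda_x,\Lambda_\theta)$ with respect to $(y,\theta)$ does not vanish on the support of an amplitude $c$. Then the operator with kernel $\int c\,e^{i\Lambda/h}d\theta$ has norm $O(h^{(d+j)/2})$. The bound is locally uniform in $\Lambda$ and involves finitely many derivatives of $c$.}

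\medskip
This is the $L^2$ estimate for Fourier integral operators; see \cite{AF} and \cite{H}, \S25.3.

\medskip
{\bf Theorem B.} {\it Let $\beta\in C_c^\infty(\R^{2d})$ be real. Its Weyl quantization $B=\beta^w(x,hD)$ is a bounded self-adjoint operator. If $\Lambda$ is smooth and real and $c$ is an amplitude, then, up to a negligible function,
$$
B(ce^{i\Lambda/h})=\big(\beta(x,\nabla\Lambda)c+hc_1\big)e^{i\Lambda/h},
$$
where $c_1$ is an amplitude supported in $\supp c$. All this holds smoothly in additional parameters.}

\medskip
This is the standard stationary phase expansion; see \cite{H}, \S7.7, and \cite{Z}, Ch.~4.

\medskip
{\bf Wave packets.} In each dimension $d$ fix $\psi\in C^\infty_c(\R^d)$ with $\|\psi\|=1$. For $\de>0$ and $u=(x,\xi)\in\R^{2d}$ put
$$
\psi_u(t)=\de^{-d/2}\psi\big((t-x)/\de\big)e^{i\xi\cdot t/\de^2},\qquad d\mu(u)=(2\pi\de^2)^{-d}du.
$$
By Plancherel's theorem, $f\mapsto\langle f,\psi_u\rangle$ is an isometry into $L^2(\mu)$. Hence an operator $T$ has the same norm as the operator on $L^2(\mu)$ with kernel $\widetilde T(u,v)=\langle T,\psi_u\otimes\psi_v\rangle$. Writing $T$ as an integral of rank one operators with ranges spanned by the $\psi_u$, we also get
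\begin{equation}\label{rows}
\|T\|_1\le\int\|\widetilde T(u,\cdot)\|_{L^2(\mu)}\,d\mu(u).
\end{equation}

\section{\bf Flat Maps}

The matrix $M$ is the Jacobian matrix in $(y,\z)$ of the last two components of
$$
\Xi(x,y,\z)=\big(x,\ \Phi_x(x,y)^t\z,\ \Phi(x,y)\big).
$$
Thus $\Xi$ is a local diffeomorphism. We write a local inverse as
$$
(x,\xi,z)\mapsto\big(x,Y(u,z),H(u,z)\big),\qquad u=(x,\xi).
$$
Then
\begin{equation}\label{H}
\partial_zH=\G,\qquad (\partial_\xi H)\,\Phi_x^t=I.
\end{equation}
Interchanging $x$ and $y$ replaces $M$ and $\G$ by their transposes, so it preserves flatness.

Flatness means that all the functions $H(u,\cdot)$, for all local inverses, satisfy one smooth equation $\partial_zH=\gamma(z,H)$. Uniqueness for ordinary differential equations gives the following property.

\medskip
$(*)$ {\it If $\Phi$ is flat and two such functions agree at one point, then they agree on every ball about this point on which both are defined.}
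\medskip

One can view $H(u,\cdot)$ as a differential form attached to the covector $u$. Flatness says that the graphs of two such forms are tangent wherever they meet. It is therefore independent of the coordinates used for $x$, $y$ and $z$.

\begin{thm}\label{scalar}
Let $k=1$. Then $\Phi$ is flat if and only if $\det(F\circ\Phi)_{xy}=0$ for some smooth $F$ on $\Phi(\Omega)$ with $F'>0$.
\end{thm}

\Pf Let $J=\det M(x,y,1)$. By Cramer's rule, $\G=\z\det\Phi_{xy}/J$. Since $(F\circ\Phi)_{xy}=F'\Phi_{xy}+F''\Phi_x^t\Phi_y$, we have
$$
\det(F\circ\Phi)_{xy}=(F')^{n-1}\big(F'\det\Phi_{xy}-F''J\big).
$$
So $F$ exists exactly when $\det\Phi_{xy}/J$ is a function of $\Phi$. \bl

The distance function of any Riemannian metric is flat off the diagonal and the cut locus, because $H(u,z)=\pm|\xi|_x$ does not depend on $z$. For $n=1$, the theorem says that locally $F(\Phi)=A(x)+B(y)$. In this case $\G=-\z q$, where $q=\Phi_{xy}/(\Phi_x\Phi_y)$, and flatness is the vanishing of the Blaschke curvature
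\begin{equation}\label{kappa}
\kappa=\Phi_yq_x-\Phi_xq_y=\partial_x\partial_y\log|\Phi_x/\Phi_y|.
\end{equation}

The next statement is a form of a classical criterion of web geometry (see \cite{C}, \cite{AG}). We include the short proof.

\begin{thm}\label{group}
Let $k=n$. Then $\Phi$ is flat if and only if near each point it becomes the multiplication of a local Lie group after separate changes of the variables $x$, $y$ and $z$.
\end{thm}

\Pf For a group law the forms $H(u,\cdot)$ are the right invariant forms. Exactly one of them passes through each covector, so $\G$ is locally constant on the level sets.

Conversely, let $\Phi$ be flat. Take $\Phi(x,y_0)$ and $\Phi(x_0,y)$ as new variables $x$ and $y$. Then $xy=\Phi(x,y)$ is a multiplication with unit $e=\Phi(x_0,y_0)$. Put $V(x,z)=\Phi_x(x,y)$, where $xy=z$, and $V(z)=V(e,z)$. We have $H(x,\xi,z)=(V(x,z)^t)^{-1}\xi$, so $(*)$ shows that $V(z)^{-1}V(x,z)$ does not depend on $z$. Since $V(x,x)=I$, it follows that
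$$
\Phi_x(x,y)V(x)=V(xy).
$$
Thus the right translations preserve the vector fields given by the columns of $V$, and so commute with their flows. The maps $x\mapsto(xy)y'$ and $x\mapsto x(yy')$ both have this property, and they agree at $e$. Hence they coincide. \bl

\section{\bf A Besicovitch Construction for Symbols}

For $\theta=(\theta_1,\theta_2)\in\R^k\times\R^k$ and a real $k\times k$ matrix $G$, put $\pi_G\theta=\theta_2-G\theta_1$. The first half of the following proof is the classical Perron tree construction, in the form used by Keich \cite{K}.

\begin{lem}\label{bes}
Let $G_1\ne G_0$ and $G_1\ne G_0^t$. There are neighborhoods $\V_0$ of $G_0$ and $\V_1$ of $G_1$, constants $c,C>0$, and for each $l\ge1$ a set $\Theta_l$ of $2^{lk}$ points in the ball $|\theta|\le C2^l$, with the following properties.

{\rm(a)} If $G$ or $G^t$ is in $\V_0$, then $|\pi_G\theta-\pi_G\tilde\theta|\ge c$ for distinct $\theta,\tilde\theta\in\Theta_l$.

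{\rm(b)} If $G\in\V_1$, then $\pi_G\Theta_l$ can be covered by $C2^{lk}/l$ unit balls.
\end{lem}

\Pf For $\varepsilon\in\{0,1\}^l$ put
$$
L_\varepsilon(\tau)=\sum_{j=1}^l\varepsilon_j2^{j-1}(j/l-\tau).
$$
Let $\tau\le-1$. The numbers $j/l-\tau$ are positive and increase with $j$. If $j$ is the last index at which two sequences differ, their values of $L_\varepsilon(\tau)$ therefore differ by at least $j/l-\tau\ge1$.

Now let $1/2\le\tau\le1$ and $r=\lceil l\tau\rceil\ge l/2$. If the $\varepsilon_j$ with $j>r$ are fixed, then $L_\varepsilon(\tau)$ stays in an interval of length at most
$$
\sum_{j\le r}2^{j-1}(r-j+1)/l\le2^{r+1}/l.
$$
So all the values are covered by $2^{l-r}(2^{r+1}/l+1)\le4\cdot2^l/l$ unit intervals.

Choose unit vectors $e,f\in\R^k$ such that $t_1=f\cdot G_1e$ differs from both $t_0=f\cdot G_0e$ and $t_0'=f\cdot G_0^te$. Choose a real M\"obius map $\tau(t)=(A_1t+A_2)/(A_3t+A_4)$ that sends $t_1$ to $3/4$ and sends $t_0,t_0'$ into $(-\infty,-1)$. Then
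$$
(A_3t+A_4)L_\varepsilon(\tau(t))=\beta_\varepsilon-t\alpha_\varepsilon,\qquad|\alpha_\varepsilon|+|\beta_\varepsilon|\lesssim2^l.
$$
Let $\Theta_l$ consist of the points $(\alpha_\varepsilon e,\ \beta_\varepsilon f+e')$, where $e'$ runs over $\{1,\dots,2^l\}^{k-1}$ in an orthonormal basis of $f^\perp$.

The $f$-component of $\pi_G\theta$ is $\beta_\varepsilon-t\alpha_\varepsilon$ with $t=f\cdot Ge$. Its component in $f^\perp$ is $O(2^l)$. This gives (b). It also gives (a) for points with different $\varepsilon$. For points with the same $\varepsilon$, the projections differ by the difference of the vectors $e'$. \bl

Fix $z_0\in\R^k$ and $\z_0\ne0$, and write $\G(s)=\G(s,\z_0)$. For a finite set $\Theta$ in the ball $|\theta|\le\de^{-1/2}$, consider the random symbol
\begin{equation}\label{Psi}
\Psi=\sum_{\theta\in\Theta}\pm\psi_{w(\theta)},\qquad w(\theta)=(z_0,\z_0)+\de\theta,
\end{equation}
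with independent symmetric signs. Then $\E\|\Psi\|^2=|\Theta|$, and $\Psi$ is supported within $O(\de^{1/2})$ of $z_0$.

\begin{lem}\label{pack}
Let $\Phi(s)=z_0$ and let $\V$ be a neighborhood of $\G(s)$. There is a neighborhood $U$ of $s$ such that the following holds for $a\in C_c^\infty(U)$ and small $\de$, with constants independent of $\de$ and $\Theta$.

{\rm(a)} If the points $\pi_G\theta$, $\theta\in\Theta$, are $c$-separated whenever $G$ or $G^t$ is in $\V$, then $\|\fG^a_\Psi\|_\infty\lesssim_c\de^{n-k/2}$.

{\rm(b)} If $\pi_G\Theta$ can be covered by $L$ unit balls for each $G\in\V$, then $\E\|\fG^a_\Psi\|_1\lesssim\de^{k/2-n}(L|\Theta|)^{1/2}$.
\end{lem}

\Pf Multiply the nonlinear part of $\Xi$ at $(s,\z_0)$ by a cutoff function with small support. We obtain a diffeomorphism of $\R^{2n+k}$ that preserves $x$, agrees with $\Xi$ near $(s,\z_0)$, is affine outside a compact set, and has a differential as close to a constant as we wish. So we may assume that $Y$ and $H$ are defined everywhere, that their derivatives are bounded, and that $\partial_zH\in\V$ everywhere.

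By \eqref{H}, we can also delete $k$ of the coordinates $\xi_j$ from $u$, leaving $\hat u\in\R^{2n-k}$, so that $u\mapsto(\hat u,H(u,z_0))$ is a bi-Lipschitz map of $\R^{2n}$ onto itself. Do the same with $x$ and $y$ interchanged. Let $U$ be so small that neither map has been changed for $(x,y)\in U$ and $\z$ near $\z_0$.

Let $w(\theta)=(z,\z)$, $u=(x,\xi)$, $v=(y,\eta)$, and $K_\theta(u,v)=\langle\fG^a_{\psi_{w(\theta)}},\psi_u\otimes\psi_v\rangle$. Write the variables of integration as $x+\de x_1$ and $y+\de y_1$. Up to a unimodular factor, $K_\theta$ is then $\de^{n-k/2}$ times the integral of an amplitude in $(x_1,y_1)$ against
$$
\exp\frac i\de\Big((\Phi_x(x,y)^t\z-\xi)\cdot x_1+(\Phi_y(x,y)^t\z-\eta)\cdot y_1\Big).
$$
The amplitude vanishes unless $(x,y)\in U$ and $|\Phi(x,y)-z|\lesssim\de$. Integrate by parts and use that $\Xi$ is bi-Lipschitz. This gives
$$
|K_\theta|\lesssim\de^{n-k/2}\langle u\rangle^{-N}
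\Big\langle\frac{\eta-\Phi_y^t\z}\de\Big\rangle^{-N}
\Big\langle\frac{y-Y(u,z)}\de\Big\rangle^{-N}
\Big\langle\frac{\z-H(u,z)}\de\Big\rangle^{-N}.
$$

Use the coordinates $\hat u$ and $\omega=(H(u,z_0)-\z_0)/\de$. Let $G(\hat u)\in\V$ be the value of $\partial_zH(\cdot,z_0)$ at the point with coordinates $(\hat u,0)$. By Taylor's formula,
$$
\frac{H(u,z)-\z}\de=\omega-\pi_{G(\hat u)}\theta+O\big(\de|\theta|^2+\de|\theta||\omega|\big).
$$
Since $|\theta|\le\de^{-1/2}$, the error is $O(1+\de^{1/2}|\omega-\pi_{G(\hat u)}\theta|)$. Integrating first in $\eta$ and then in $y$, we obtain, for small $\de$ and $j=1,2$,
\begin{equation}\label{row}
\|K_\theta(u,\cdot)\|_{L^j(\mu)}\lesssim\de^{n-k/2}\langle\hat u\rangle^{-N}\big\langle\omega-\pi_{G(\hat u)}\theta\big\rangle^{-N}.
\end{equation}

Under the hypothesis of (a), the sum of \eqref{row} over $\theta$ is $O(\de^{n-k/2})$. The same holds with $u$ and $v$ interchanged, the matrices $G$ now lying in the transpose of $\V$. Schur's test proves (a).

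For (b), note that $d\mu(u)\asymp\de^{k-2n}d\hat u\,d\omega$. By \eqref{rows}, \eqref{row} and the orthogonality of the signs,
$$
\E\|\fG^a_\Psi\|_1\lesssim\de^{k/2-n}\sup_{G\in\V}\int_{\R^k}\Big(\sum_\theta\langle\omega-\pi_G\theta\rangle^{-2N}\Big)^{1/2}d\omega.
$$
Split $\Theta$ into $L$ groups, of sizes $n_1,\dots,n_L$, each of which projects into a unit ball. The integral is $\lesssim\sum n_j^{1/2}\le(L|\Theta|)^{1/2}$. \bl

\begin{thm}\label{key}
Let $1\le p\le\infty$, $p\ne2$. Suppose that $\Phi(s_0)=\Phi(s_1)=z_0$, and that $\G(s_1)$ differs from $\G(s_0)$ and from $\G(s_0)^t$. There are neighborhoods $U_0$ of $s_0$ and $U_1$ of $s_1$, and nonempty finite sets $\Theta_l$ in the balls $|\theta|\le C2^l$, such that for $a\in C_c^\infty(U_0)$ and $b\in C_c^\infty(U_1)$,
$$
\E\,\|\fG^a_\Psi\|_p\|\fG^b_\Psi\|_{p'}\le C_{a,b}\,l^{-\nu}|\Theta_l|.
$$
Here $\de\le\de_{a,b}$, and $\Psi$ is given by \eqref{Psi} for any translate $\Theta$ of $\Theta_l$ that lies in the ball $|\theta|\le\de^{-1/2}$.
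\end{thm}

\Pf The hypothesis is symmetric in $s_0$ and $s_1$, so we may assume that $p>2$. Apply Lemma \ref{bes} with $G_j=\G(s_j)$. Its conclusions (a) and (b) are invariant under translations. By Lemma \ref{pack} and \eqref{dens},
$$
\E\,\|\fG^a_\Psi\|_\infty\|\fG^b_\Psi\|_1\lesssim l^{-1/2}|\Theta|,\qquad
\E\,\|\fG^a_\Psi\|_2\|\fG^b_\Psi\|_2\lesssim|\Theta|.
$$
It remains to use H\"older's inequality and the bound
$$
\|T\|_p\|R\|_{p'}\le(\|T\|_\infty\|R\|_1)^{2\nu}(\|T\|_2\|R\|_2)^{1-2\nu}.\quad\blacksquare
$$

\section{\bf The Averaging Projection and Complementation}

\begin{thm}\label{main}
Let $1\le p\le\infty$, $p\ne2$. The following are equivalent:

{\rm(i)} $\Phi$ is flat;

{\rm(ii)} $\Q_{a,b}$ is bounded on $\bS_p$ for all $a,b\in C_c^\infty(\Omega)$;

{\rm(iii)} for all $a\in C_c^\infty(\Omega)$, the space $\fH^a_p$ is complemented near each point of $\Phi(\{a\ne0\})$;

{\rm(iv)} for all $a,b\in C_c^\infty(\Omega)$, each point of $\Phi(\{a\ne0\})$ has a neighborhood such that $\|\fG^b_\f\|_p\lesssim\|\fG^a_\f\|_p$ for the smooth $\f$ supported there.
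\end{thm}

Condition (iv) says that Schatten class estimates propagate along the level sets. Thus, for a map that is not flat, there is no description of $\bS_p$ by a function space that is independent of the cutoff, as there is for Hankel operators.

The implication (iii)$\Rightarrow$(i) holds in a stronger form, for each individual cutoff.

\begin{thm}\label{nocomp}
Let $1\le p\le\infty$, $p\ne2$, and $a\in C_c^\infty(\Omega)$. Suppose that $\G(\cdot,\z_0)$ is not locally constant on $\Phi^{-1}(z_0)\cap\{a\ne0\}$. Then $\fH^a_p$ is not complemented near $z_0$.
\end{thm}

We begin with this result.

\medskip
{\bf Proof of Theorem \ref{nocomp}.} Let $\Sigma=\Phi^{-1}(z_0)$. The function $\G$ takes infinitely many values on $\Sigma\cap\{a\ne0\}$. So for each $s\in\Sigma\cap\supp a$ there is a point $s'\in\Sigma$ such that $a(s')\ne0$ and Theorem \ref{key} applies to the pair $s,s'$. By compactness and \eqref{norm}, we find functions $a_j,b_j$ and sets $\Theta^j_l$, $1\le j\le J$, such that
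\begin{itemize}
\item $\sum a_j=a$ near $\Sigma$;
\item $m_{a,b_j}=1$ near $z_0$;
\item the conclusion of Theorem \ref{key} holds for $a_j$, $b_j$ and $\Theta^j_l$.
\end{itemize}

Suppose that $P$ is as in the definition of complementation near $z_0$. Fix $l$, and take $\de$ so small that all points $\theta$ below satisfy $|\theta|\le\de^{-1/2}$ and give wave packets supported close enough to $z_0$. Put
$$
c_j(\theta)=\big\langle P\fG^{a_j}_{\psi_{w(\theta)}},\ \fG^{b_j}_{\psi_{w(\theta)}}\big\rangle.
$$
Every operator in the range of $P$ has the form $\fG^a_\f$. By \eqref{dens}, its pairing with $\fG^{b_j}_{\psi_w}$ is $\langle\f,\psi_w\rangle$, which does not depend on $j$. Hence
\begin{equation}\label{one}
\sum_jc_j(\theta)=\big\langle P\fG^a_{\psi_{w(\theta)}},\ \fG^{b_1}_{\psi_{w(\theta)}}\big\rangle=1.
\end{equation}
On the other hand, for a translate $\Theta$ of $\Theta^j_l$, Theorem \ref{key} gives
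$$
\Big|\sum_{\theta\in\Theta}c_j(\theta)\Big|=\big|\E\langle P\fG^{a_j}_\Psi,\fG^{b_j}_\Psi\rangle\big|\le C\|P\|\,l^{-\nu}|\Theta|.
$$
Average \eqref{one} over the points $\theta=\theta^1+\dots+\theta^J$, where the $\theta^j$ are independent and uniformly distributed in $\Theta^j_l$. In the $j$th term, average over $\theta^j$ first. We get $1\le CJ\|P\|l^{-\nu}$. Since $C$ and $J$ do not depend on $l$, this is impossible. \bl

For the positive part of Theorem \ref{main} we need two lemmas. Put
$$
\Lambda=\z\cdot\big(\Phi(x,y)-\Phi(x',y')\big),\qquad
K_c(x,x';y,y')=h^{-k}\int c\,e^{i\Lambda/h}\,d\z,
$$
where $c(x,y,x',y',\z)$ is an amplitude supported in $\Omega\times\Omega\times(\R^k\setminus\{0\})$. We regard $K_c$ as an operator from functions of $(y,y')$ to functions of $(x,x')$.

\begin{lem}\label{opn}
$\|K_c\|_\infty\lesssim h^{n-k}$.
\end{lem}

\Pf By a partition of unity and a Fourier expansion in $(x,y,x',y')$, it suffices to treat a product $c=c_1(x,y,\z)c_2(x',y',\z)$. In that case
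$$
K_c=(2\pi)^{-k}\int_{\R^k}R_z^+\otimes R_z^-\,dz,
$$
where $R^+_z$ and $R_z^-$ have the kernels $h^{-k}\int c_1e^{i\z\cdot(\Phi-z)/h}d\z$ and $h^{-k}\int c_2e^{-i\z\cdot(\Phi-z)/h}d\z$. The Jacobian in Theorem A is $\pm\det M$, so $\|R_z^\pm\|_\infty\lesssim h^{(n-k)/2}$ for bounded $z$. For large $z$, integration by parts in $\z$ gives $\|R^\pm_z\|_\infty\lesssim(h/|z|)^N$. \bl

\begin{lem}\label{trace}
If $\Phi$ is flat, then the kernel $T(x,y)=\iint K_c\,f(x')g(y')\,dx'dy'$ satisfies $\|T\|_1\lesssim\|f\|\,\|g\|$, uniformly in $h$.
\end{lem}

\Pf A negligible change in $K_c$ changes $T$ by a kernel whose Schwartz seminorms, and hence trace norm, are $O(h^N\|f\|\|g\|)$. We may assume that $c$ is supported in a small neighborhood of a point $(s,s',\z_0)$. If $\Phi(s)\ne\Phi(s')$, then $K_c$ is negligible. So let $\Phi(s)=\Phi(s')=z_0$.

The plan is to show that $K_c$ is regular along $k$ flows on each side, and to use this to factor $T$ through two Hilbert--Schmidt operators.

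Let $H$ and $H'$ be the functions of \S3 at $(s,\z_0)$ and $(s',\z_0)$. Suppose that $\Lambda_\z=0$, i.e., $\Phi(x,y)=\Phi(x',y')=z$. Then $H(x,\Lambda_x,z)=\z=H'(x',-\Lambda_{x'},z)$. By $(*)$,
$$
H(x,\Lambda_x,z_0)=H'(x',-\Lambda_{x'},z_0).
$$
By \eqref{H}, after renumbering the coordinates of $x$, we can solve the equation $H(x,\xi,z_0)=H'(x',-\xi',z_0)$ for $\xi_1,\dots,\xi_k$. Write $x=(\bx,\hat x)$ with $\bx\in\R^k$, and split $\xi$ in the same way. The solution has the form
$$
\xi_j=\beta_j(\bx;\hat x,x',\hat\xi,\xi'),\qquad1\le j\le k,
$$
and we extend the $\beta_j$ to real $C_c^\infty$ functions. The function $\Lambda_{x_j}-\beta_j(\bx;\hat x,x',\Lambda_{\hat x},\Lambda_{x'})$ vanishes where $\Lambda_\z=0$. Since $\Lambda_\z$ is a submersion, this function equals $e_j\cdot\Lambda_\z$ with a smooth $e_j$.

Let $B_j(\bx)$ be the Weyl quantization of $\beta_j$ in the variables $(\hat x,x')$, and put
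$$
D_j=\partial_{x_j}-ih^{-1}B_j(\bx).
$$
By Theorem B, the only term of order $h^{-1}$ in $D_j(ce^{i\Lambda/h})$ is
$$
ih^{-1}c\,e_j\cdot\Lambda_\z\,e^{i\Lambda/h}=c\,e_j\cdot\partial_\z e^{i\Lambda/h}.
$$
Integrating by parts in $\z$, we see that $D_jK_c=K_{c'}$ up to a negligible kernel, where $c'$ is an amplitude with no larger support. Define $D'_j$ in the same way in the variables $(y,y')$. By Lemma \ref{opn}, the kernel $K^\sharp=D_k\cdots D_1D'_k\cdots D'_1K_c$ satisfies
\begin{equation}\label{sharp}
\|K^\sharp\|_\infty\lesssim h^{n-k}.
\end{equation}

Let $I$ be a cube in $\R^k$ whose interior contains the $\bx$-projection of $\supp c$. Consider functions $F(\bx)$ on $I$ with values in $L^2(d\hat x\,dx')$. Let $J_jF$ be the solution of $D_j(J_jF)=F$ that vanishes on the left face of $I$ in the direction $x_j$. Since $B_j(\bx)$ is self-adjoint, this ordinary differential equation has a unitary propagator. Hence $\|J_jF(\bx)\|\le\int\|F\|\,dx_j$. The operator $J=J_1\cdots J_k$ is therefore a left inverse of $D_k\cdots D_1$ on smooth functions supported inside $I$, and
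\begin{equation}\label{J}
\sup_{\bx\in I}\|JF(\bx)\|\lesssim\|F\|_{L^2}.
\end{equation}
Define $J'$ similarly in the variables $(y,y')$. Then $K_c=JK^\sharp(J')^t$.

Let $\Pi=\chi(\hat x)\chi(hD_{\hat x})$, where $\chi\in C_c^\infty(\R^{n-k})$ equals 1 on a large ball. If $k=n$, let $\Pi=1$. Then $\|\Pi\|_2^2\lesssim h^{k-n}$. Applying $\Pi$ to $K_c$ in $\hat x$ and in $\hat y$ changes it negligibly. Put
$$
(LF)(\bx,\cdot)=\Pi\int(JF)(\bx,\cdot,x')f(x')\,dx',\qquad\bx\in I.
$$
For fixed $\bx$, by \eqref{J}, the map $F\mapsto(LF)(\bx,\cdot)$ is the product of $\Pi$ and an operator of norm $\lesssim\|f\|$. Integrating the squares of the Hilbert--Schmidt norms over $I$, we get $\|L\|_2\lesssim h^{(k-n)/2}\|f\|$. Define $L'$ similarly from $J'$ and $g$. Up to a negligible term, $T=LK^\sharp(L')^t$. Now \eqref{sharp} gives
$$
\|LK^\sharp(L')^t\|_1\le\|L\|_2\|K^\sharp\|_\infty\|L'\|_2\lesssim\|f\|\,\|g\|.\quad\blacksquare
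$$

\medskip
{\bf Proof of Theorem \ref{main}.} (i)$\Rightarrow$(ii). By duality, interpolation and the Schmidt expansion, it suffices to show that $\|\Q_{a,b}(f\otimes g)\|_1\lesssim\|f\|\|g\|$. Apply a smooth dyadic frequency decomposition to the symbol $\A_b(f\otimes g)$. The low frequency part is smooth and contributes $O(\|f\|\|g\|)$. The part at frequency $h^{-1}=2^j$ contributes the operator $T$ of Lemma \ref{trace}, with
$$
c=(2\pi)^{-k}a(x,y)\ov{b(x',y')}\chi(\z)
$$
for a fixed $\chi\in C_c^\infty(\R^k\setminus\{0\})$.

On the support of $c$ we have $|\Lambda_{x'}|\asymp|\Lambda_{y'}|\asymp1$. Let $f_j$ and $g_j$ be the parts of $f$ and $g$ with spectrum in $C^{-1}2^j\le|\xi|\le C2^j$, where $C$ is large. Integration by parts in $x'$ and $y'$ shows that replacing $f,g$ by $f_j,g_j$ changes $T$ by $O(h\|f\|\|g\|)$ in the trace norm. By Lemma \ref{trace},
$$
\|\Q_{a,b}(f\otimes g)\|_1\lesssim\|f\|\|g\|+\sum_j\|f_j\|\|g_j\|\lesssim\|f\|\|g\|.
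$$

(ii)$\Rightarrow$(iii) and (iv). By \eqref{norm}, choose $b_0$ with $m_{a,b_0}=1$ near the given point. For $\f$ supported there, $\Q_{a,b_0}\fG^a_\f=\fG^a_\f$ and $\Q_{b,b_0}\fG^a_\f=\fG^b_\f$.

(iii)$\Rightarrow$(i) follows from Theorem \ref{nocomp}, because the level sets are connected.

(iv)$\Rightarrow$(i). If $\Phi$ is not flat, some $\G(\cdot,\z_0)$ takes infinitely many values on a level set. So Theorem \ref{key} applies to a pair $s_0,s_1$. Take $a$ and $b$ as in that theorem, with $a(s_0)\ne0$ and $b(s_1)\ne0$. For fixed $l$ and small $\de$, condition (iv) gives
$$
|\Theta_l|\lesssim\E\|\fG^b_\Psi\|_2^2\le\E\|\fG^b_\Psi\|_p\|\fG^b_\Psi\|_{p'}
\lesssim\E\|\fG^a_\Psi\|_p\|\fG^b_\Psi\|_{p'}\lesssim l^{-\nu}|\Theta_l|.
$$
This is false for large $l$. \bl

{\bf Remark.} Theorems \ref{main} and \ref{nocomp} remain true when $x$, $y$ and $z$ range over manifolds with smooth positive densities. Indeed, after a partition of unity is applied to $a$ and $b$, each estimate above takes place in one chart for each of the variables $x,y,x',y',z$. The matrix $\G$ does not depend on the charts for $x$ and $y$.

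\medskip
We now give two global consequences.

\begin{thm}\label{quasi}
Let $X$ be a compact connected manifold with a smooth multiplication whose left and right translations are diffeomorphisms. Let $1\le p\le\infty$, $p\ne2$. The operators of class $\bS_p(L^2(X))$ with kernels $\f(xy)$ form a complemented subspace if and only if
$$
xy=A(x)\circ B(y)
$$
for a Lie group structure $\circ$ on $X$ and diffeomorphisms $A,B$ of $X$.
\end{thm}

\Pf The map $\Phi(x,y)=xy$ is nondegenerate, its level sets are diffeomorphic to $X$, and we may take $a=1$. If the subspace is complemented, then $\Phi$ is flat by Theorem \ref{nocomp}. If $\Phi$ is flat, then $\Q_{1,b}$ with $b=1/(m_{1,1}\circ\Phi)$ is a bounded projection onto it.

It remains to note that the proof of Theorem \ref{group} is global here. The forms $H(u,\cdot)$ are defined on all of $X$. In the flat case two of them agree on a set that is both open and closed. So the multiplication $\circ$ defined by $(xy_0)\circ(x_0y)=xy$ is associative. \bl

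For the sphere $S^7$ of unit octonions, take $x_0=y_0=1$ in this proof. The multiplication is not associative, so the kernels $\f(xy)$ are not complemented in $\bS_p$ for any $p\ne2$.

\begin{thm}\label{hom}
Let $\Phi$ be a smooth function on $\R_+^2$ with $\Phi_x,\Phi_y>0$. Suppose that $\Phi(r^{1/\alpha}x,r^{1/\beta}y)=r\Phi(x,y)$ for some $\alpha,\beta>0$ and all $r>0$, and that $\{\Phi<1\}$ has finite area. Let $1<p<\infty$, $p\ne2$. The orthogonal projection $\Q$ onto the kernels $\f(\Phi(x,y))$ is bounded on $\bS_p$ if and only if
$$
\Phi=\big(Ax^{\alpha\sigma}+By^{\beta\sigma}\big)^{1/\sigma},\qquad\sigma\max\{\alpha,\beta\}|p-2|<p,
$$
for some $A,B,\sigma>0$.
\end{thm}

\Pf By Euler's identity $\Phi>0$, and by homogeneity the level curves are connected. The image of Lebesgue measure under $\Phi$ has the density $m(z)=cz^{1/\alpha+1/\beta-1}$, and
$$
\Q_{a,b}T=a\cdot\Q\big(\bar b\,m(\Phi)\,T\big).
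$$
So if $\Q$ is bounded, then $\Phi$ is flat.

Pass to the variables $X=x^\alpha$ and $Y=y^\beta$. Then $\log(\Phi_X/\Phi_Y)$ is a function of $\log X-\log Y$, and by \eqref{kappa} this function is affine. Thus $\Phi_X/\Phi_Y=c(X/Y)^{\sigma-1}$. Together with Euler's identity, this gives $\Phi=(AX^\sigma+BY^\sigma)^{1/\sigma}$ if $\sigma\ne0$, and a monomial if $\sigma=0$. The area is finite only if $\sigma>0$. Dilations of $x$ and $y$ remove $A$ and $B$, and Theorem C completes the proof. \bl

\section{\bf The Rate of Growth in the Plane}

Let $n=k=1$, and suppose that the curvature \eqref{kappa} does not vanish in $\Omega$. Fix a nonzero $a\in C_c^\infty(\Omega)$ and a real $\chi\in C_c^\infty(\R\setminus\{0\})$ that equals 1 near the point 1. Consider the self-adjoint operator
$$
\Q_\la T=\fG^a_\f,\qquad\f=\chi(D/\la)\A_aT.
$$

\begin{thm}\label{growth}
For large $\la$,
$$
\|\Q_\la\|_{\bS_p\to\bS_p}\asymp(\log\la)^\nu\qquad\text{if }\ 4/3\le p\le4.
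$$
For all other $p\in[1,\infty]$,
$$
\la^{\nu-1/4}\lesssim\|\Q_\la\|_{\bS_p\to\bS_p}\lesssim\la^{\nu-1/4}(\log\la)^{1/4}.
$$
\end{thm}

This parallels the estimates of C\'ordoba \cite{Co} for the disc multiplier. We do not know whether the last logarithm is needed. The proof rests on an $\bS_4$ estimate. Fourier integral operators have been used for related energy estimates in expansion problems; see \cite{IP} and the references there.

Put $\de=\la^{-1/2}$ and
$$
V_{f,g}(\tau,\xi)=\int f(t)\ov{g(t+\tau)}e^{-it\xi}dt,\qquad
E(\f)=\sup_{r>0}\frac1{\la r}\iint\limits_{|\tau|\le r,\ |\xi|\le\la r}|V_{\f,\f}|^2 .
$$

\begin{lem}\label{S4}
If $\f\in L^2$ has spectrum in $\la\supp\chi$, then $\|\fG^a_\f\|_4^4\lesssim E(\f)\log\la$.
\end{lem}

\Pf We may assume that $a$ has small support. We have $\|\fG^a_\f\|_4^4=\iint|K|^2$, where
$$
K(x,x')=\int a(x,y)\ov{a(x',y)}\,\f(\Phi(x,y))\ov{\f(\Phi(x',y))}\,dy.
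$$
Use $t=\Phi(x,y)$ as a variable instead of $y$, and write $\Phi(x',y)=t+(x'-x)B(x,x',t)$. The function $B_0=B(x,x,t)$ equals $\Phi_x$. In the variables $(x,t)$ we have $\partial_tB_0=qB_0$ and $\partial_xq=\kappa/\Phi_y\ne0$.

Let $r=2^j/\la$, $j\ge0$, and $x'=x+r\sigma$. Consider the region $1/2\le|\sigma|\le1$ if $j>0$, and $|\sigma|\le1$ if $j=0$. Only $O(\log\la)$ of these regions meet $\supp K$, and $r$ is small for all of them. It suffices to show that each contributes $O(E(\f))$.

Put $\beta(x,\sigma,t)=\sigma B(x,x+r\sigma,t)$. Choose a Schwartz function $\rho$ that does not vanish on the range of $\beta$ and has spectrum in a small neighborhood of 0. On the region in question,
$$
K=\int W(t,\beta(x,\sigma,t))\,c(x,\sigma,t)\,dt,\qquad W(t,\tau)=\rho(\tau)\f(t)\ov{\f(t+r\tau)},
$$
where $c$ is an amplitude, uniformly in $r$. Let $(\xi,\eta)$ be dual to $(t,\tau)$. On the spectrum of $W$ we have $|\eta|\asymp\la r\ge1$. Write $W=W_1+W_2$, where $W_1$ is the part with $|\xi|\le C\la r$, and let $K=K_1+K_2$ accordingly.

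If $C$ is large, integration by parts gives $\int e^{i(\xi t+\eta\beta)}c\,dt=O(|\xi|^{-N})$ on the spectrum of $W_2$. Hence
$$
\sup|K_2|^2\lesssim\iint|\widehat W_2|^2|\xi|^{-N}.
$$
Next we claim that $\iint|K_1|^2dx\,d\sigma\lesssim(\la r)^{-1}\|W_1\|^2$. For $j=0$ this holds because $W_1$ has bounded spectrum. For $j>0$, expand $W_1$ as a Fourier integral in $\tau$ and replace $\eta$ by $\la r\eta$. We obtain an oscillatory integral operator from functions of $(t,\eta)$ to functions of $(x,\sigma)$, with phase $\eta\beta$ and $h=(\la r)^{-1}$. Its mixed Hessian is nonsingular, since
$$
\det\frac{\partial(\beta,\partial_t\beta)}{\partial(x,\sigma)}=-\sigma B_0^2\,\partial_xq+O(r).
$$
By Theorem A its norm is $O((\la r)^{-1})$. The rescaling of $\eta$ costs a factor $(\la r)^{1/2}$, and the claim follows.

The Fourier transform of $W$ in $t$ is $\rho(\tau)V_{\f,\f}(r\tau,\xi)$, and $dx'=r\,d\sigma$. So the region contributes at most a constant times
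$$
\frac1{\la r}\iint|V_{\f,\f}(\tau,\xi)|^2\Big\langle\frac\tau r\Big\rangle^{-N}\Big\langle\frac\xi{\la r}\Big\rangle^{-N}d\tau\,d\xi\lesssim E(\f).\quad\blacksquare
$$

\medskip
For a square $S$ in the plane of the variable $w=(z,\z)$, put
$$
F(S)=\int_S|\langle\f,\psi_w\rangle|^2d\mu(w).
$$

\begin{lem}\label{amb}
We have $E(\f)\lesssim\sup_{r\ge\de}(\la r)^{-1}\sum_SF(S)^2$, where $S$ runs over a grid of squares of side $r$.
\end{lem}

\Pf We use the classical identity, which follows from Fourier inversion,
\begin{equation}\label{self}
\iint|V_{f,g}(\tau,\xi)|^2e^{i(\tau\xi'-\tau'\xi)}d\tau\,d\xi=2\pi\big(V_{f,f}\ov{V_{g,g}}\big)(\tau',\xi').
\end{equation}
Put $f(t)=\de^{1/2}\f(\de t)$ and $I(R)=R^{-1}\iint_{[-R,R]^2}|V_{f,f}|^2$. Then $E(\f)=\de\sup_RI(R)$.

Fix $c\in(0,1)$ such that $|V_{\psi,\psi}|\ge1/2$ on $[-c,c]^2$. Fix a nonnegative Schwartz function $\rho$ that is at least 1 on $[-1,1]^2$ and has spectrum in $[-c^2,c^2]^2$. Majorize the indicator function of $[-R,R]^2$ by $\rho(\cdot/R)$ and apply Parseval's formula. By \eqref{self} with $g=f$, this gives $I(R)\lesssim I(c^2/R)$. So we may assume that $R\le c$.

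By \eqref{self} with $g=\psi$, on $[-c,c]^2$ the function $|V_{f,f}|$ is dominated by the modulus of the Fourier transform of $|V_{f,\psi}|^2$, rotated through a right angle. Also, $|\langle\f,\psi_{\de\theta}\rangle|=|V_{f,\psi}(-\theta_1,\theta_2)|$. The same majorization now gives $I(R)\lesssim R\sum_SF(S)^2$, for squares of side $r=\de/R$. Finally, $\de R=(\la r)^{-1}$. \bl

\begin{lem}\label{sq}
Let $\f=\chi(D/\la)\A_aT$. Then $\|\f\|^2\lesssim\la\|T\|_\infty^2$, and $F(S)\lesssim\la r\|T\|_\infty^2$ for every square $S$ of side $r\ge\de$.
\end{lem}

\Pf Let $\de\le r\le1$. Suppose that $f$ is supported in an interval of length $O(r)$, and that $\|f\|\lesssim1$ and $\|f'-i\la\z f\|\lesssim\la r$ for some $\z=O(1)$. We claim that
\begin{equation}\label{tr}
\|\fG^a_f\|_1\lesssim(\la r)^{1/2}.
\end{equation}
Split the kernel smoothly into $O(1/r)$ pieces $K$, each supported in a square of side $O(r)$. Multiply $K$ by $e^{-i\la\z\Phi_x(s)x}$, where $s$ is a point of its support. Then $\|K\|_2\lesssim r^{1/2}$ and $\|r\partial_xK\|_2\lesssim Lr^{1/2}$, where $L=\la r^2\ge1$. Expand $K$ in a Fourier series in $x$ on an interval of length $\asymp r$. The terms have rank one, and the Cauchy--Schwarz inequality with weights $1+j^2/L^2$ gives $\|K\|_1\lesssim(Lr)^{1/2}$. Summing over the pieces proves \eqref{tr}.

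Take $r=1$, and let $f$ be $\chi(D/\la)g$, $\|g\|\le1$, multiplied by a fixed cutoff equal to 1 on $\Phi(\supp a)$. By duality, \eqref{tr} gives the bound for $\|\f\|$. This also bounds $F(S)$ for $r\ge1$, and for squares lying in $|\z|\ge C$ with $C$ large, where $F(S)\lesssim\la^{-N}\|\f\|^2$.

For the remaining squares, apply \eqref{tr} to $f=\int_Sg(w)\psi_w\,d\mu(w)$ with $\|g\|_{L^2(\mu)}\le1$, taking $\z$ at the center of $S$. By duality we obtain the bound for $F(S)$ with $\A_aT$ in place of $\f$, uniformly under translations of $S$ in $z$. Since $\f$ is the convolution of $\A_aT$ with a function of bounded $L^1$ norm, the same bound holds for $\f$. \bl

{\bf Proof of Theorem \ref{growth}.} By duality we may assume that $p\ge2$.

Consider the linear map that sends $T$ to the restrictions of the function $w\mapsto\langle\f,\psi_w\rangle$ to the squares of a grid. It is bounded from $\bS_2$ to $\ell^2(L^2)$. By Lemma \ref{sq}, it has norm $O((\la r)^{1/2})$ from $\bS_\infty$ to $\ell^\infty(L^2)$. Interpolation gives $\sum F(S)^2\lesssim\la r\|T\|_4^4$. Lemma \ref{sq} also gives
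$$
\sum F(S)^2\le\|\f\|^2\sup F(S)\lesssim\la^2r\|T\|_\infty^4.
$$
By Lemmas \ref{S4} and \ref{amb},
$$
\|\Q_\la T\|_4\lesssim(\log\la)^{1/4}\|T\|_4,\qquad\|\Q_\la T\|_\infty\lesssim(\la\log\la)^{1/4}\|T\|_\infty.
$$
Since $\Q_\la$ is uniformly bounded on $\bS_2$, the upper bounds follow by interpolation.

For the lower bounds, choose nearby distinct points $s_0,s_1$ on a level curve $\Phi=z_0$, with $a\ne0$ at both. Since $\kappa\ne0$, we have $q(s_0)\ne q(s_1)$. By \eqref{norm}, choose $b_0$ and $b_1$, supported near $s_0$ and $s_1$, with $m_{a,b_j}=1$ near $z_0$. Then
$$
\E\langle\Q_\la\fG^{b_0}_\Psi,\fG^{b_1}_\Psi\rangle=\E\langle\chi(D/\la)\Psi,\Psi\rangle\ge|\Theta|/2
$$
for the symbols \eqref{Psi} with $\z_0=1$. For $p>2$, apply Theorem \ref{key} with $l=\lfloor\frac1{10}\log\la\rfloor$. It yields $\|\Q_\la\|_{\bS_p\to\bS_p}\gtrsim(\log\la)^\nu$. For $p=2$, take a single wave packet in the same identity.

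Finally, let $s_0=(x_0,y_0)$, and regard $q$ as a function of $(x,t)$. Solve $\phi''(t)=-q(x_0,t)\phi'(t)$ with $\phi'(z_0)=1$. Then
$$
(\phi\circ\Phi)_{xy}=\phi'\Phi_x\Phi_y\big(q(x,t)-q(x_0,t)\big).
$$
This vanishes for $x=x_0$ and does not vanish near $s_1$. Let $f=\chi_1e^{i\la\phi}$, where $\chi_1$ is a narrow bump function at $z_0$. By Theorem A and interpolation with $\bS_2$,
$$
\|\fG^{b_1}_f\|_p\lesssim\la^{1/p-1/2}.
$$
On the other hand, $\Q_\la\fG^{b_1}_f$ differs negligibly from $\fG^a_f$. Near $s_0$ we have $\phi\circ\Phi=A(x)+B(y)+O((x-x_0)^2)$. Test $\fG^a_f$ against $e^{i\la(A(x)+B(y))}$ on the rectangle $|x-x_0|\le c\la^{-1/2}$, $|y-y_0|\le c$, with $c$ small. This gives $\|\fG^a_f\|_p\ge\|\fG^a_f\|_\infty\gtrsim\la^{-1/4}$. Hence
$$
\|\Q_\la\|_{\bS_p\to\bS_p}\gtrsim\la^{1/4-1/p}=\la^{\nu-1/4}.\quad\blacksquare
$$

\end{document}
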